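\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\OO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\zZ}[1]{\Z/#1\Z}
\newcommand{\cdef}[1]{\textsf{#1}}
\renewcommand{\leq}{\leqslant}
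\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Entanglements of prime division fields of elliptic curves over $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\Q$ be an elliptic curve, let $p<q$ be primes, and let $F=\Q(E[p])\cap\Q(E[q])$. Daniels, Lozano-Robledo and Morrow classified the abelian part of $F$ outside an undetermined finite set of $j$-invariants. We show that this set has exactly eight elements, and that exactly eight groups occur as $\Gal(F/\Q)$. We then prove, without assuming an answer to Serre's uniformity question, that $F$ is abelian whenever $E$ has no complex multiplication and $q$ exceeds an absolute constant. Consequently, apart from finitely many $j$-invariants and five one-parameter families, $F$ is quadratic or lies in $\Q(\zeta_p)$ or $\Q(\zeta_q)$.
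\end{abstract}
\maketitle

\section{\bf Introduction}

This article studies how two division fields of an elliptic curve can meet, a problem that is part of Mazur's Program B. Let $E/\Q$ be an elliptic curve with discriminant $\Delta_E$, and let $G_n$ be the image of
$$\rho_{E,n}\colon \Gal(\Qbar/\Q)\to \GL(2,\zZ{n}).$$
For primes $p<q$ we put
$$F=\Q(E[p])\cap\Q(E[q]),\qquad T=\Gal(F/\Q).$$
The group $G_{pq}$ has index $\#T$ in $G_p\times G_q$. When $F\neq\Q$, one says that $E$ has a \cdef{$(p,q)$-entanglement of type $T$}. Daniels, Lozano-Robledo and Morrow \cite{DLM} identified four causes of entanglement. We apply their definitions to the abelian part $F\cap\Q^{\rm ab}$, and call the entanglement:
\begin{itemize}
\item \cdef{Weil}, if $F$ meets $\Q(\zeta_p)$ or $\Q(\zeta_q)$ non-trivially;
\item \cdef{discriminant}, if $p=2$ and $\Q\neq\Q(\sqrt{\Delta_E})\subseteq F$;
\item \cdef{CM}, if $E$ has complex multiplication (CM) and $F$ contains the CM field;
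\item \cdef{fake CM}, if $E$ has no CM, $F\cap\Q^{\rm ab}$ is quadratic, and there is an odd $r\in\{p,q\}$ such that $G_r$ normalizes a Cartan subgroup and $F\cap\Q^{\rm ab}\not\subseteq\Q(\zeta_r)$.
\end{itemize}
Their main result \cite[Theorem A]{DLM} is that, for $j(E)$ outside some finite set $J$, any other abelian entanglement is a $(2,7)$-entanglement of type $\zZ3$, and $j(E)$ lies in one of three explicit families $j_1(t),j_2(t),j_3(t)$. They leave the computation of $J$ as a problem. Their theorem also leaves open how large $F$ can be, and when it can be non-abelian.

\subsection{Main contributions}
We first determine $J$. The $j$-invariants of the non-cuspidal rational points of $X_0(15)$ and $X_0(21)$ form the sets
\begin{align*}
J_{15}&=\{-5^2/2,\ -5^2\cdot241^3/2^3,\ -5\cdot29^3/2^5,\ 5\cdot211^3/2^{15}\},\\
J_{21}&=\{3^3\cdot5^3/2,\ -3^2\cdot5^6/2^3,\ -3^3\cdot5^3\cdot383^3/2^7,\ -3^2\cdot5^3\cdot101^3/2^{21}\}.
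\end{align*}

\begin{thmx}\label{thm:A}
Suppose that $E/\Q$ has a $(p,q)$-entanglement of type $T$, abelian or not, which is not Weil, discriminant, CM, or fake CM. Then one of the following holds:
\begin{enumerate}
\item $(p,q)=(2,7)$, $T\cong\zZ3$, and $j(E)$ lies in one of the families $j_1(t),j_2(t),j_3(t)$;
\item $(p,q)=(3,5)$ or $(3,7)$, $T\cong\zZ2$, and $j(E)\in J_{pq}$.
\end{enumerate}
Each of the eight $j$-invariants in \textup{(2)} occurs for infinitely many $E/\Q$. Thus the smallest possible set $J$ is $J_{15}\cup J_{21}$.
\end{thmx}

The values in $J_{21}$ are not mentioned in \cite{DLM}. Our second result lists all types of entanglement. We write $D_m$ for the dihedral group of order $2m$.

\begin{thmx}\label{thm:B}
For every $E/\Q$ and all primes $p<q$, the group $T$ is one of
$$1,\quad \zZ2,\quad \zZ3,\quad \zZ4,\quad \zZ6,\quad (\zZ2)^2,\quad S_3,\quad D_6,$$
and each of these groups occurs.
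\end{thmx}

Our main result bounds the level of a non-abelian entanglement. It is unconditional, so its proof has to deal with the curves that would violate Serre's uniformity conjecture.

\begin{thmx}\label{thm:C}
There is an absolute constant $q_0$ with the following property. If $E/\Q$ has no CM and $q>q_0$, then $F/\Q$ is abelian for every $p<q$. More precisely, either $F\subseteq\Q(\zeta_q)$, or $F$ is quadratic and $G_q$ normalizes a non-split Cartan subgroup.
\end{thmx}

\begin{corx}\label{cor:D}
There is a finite set $J'\subseteq\Q$ with the following property. Suppose that $j(E)\notin J'$, that $[F:\Q]>2$, and that $F$ lies in neither $\Q(\zeta_p)$ nor $\Q(\zeta_q)$. Then $p=2$, $F=\Q(E[2])$, and one of the following holds:
\begin{enumerate}
\item $q=3$, $T\cong S_3$, and $j(E)=2^{10}3^3t^3(1-4t^3)$ for some $t\in\Q$;
\item $q=5$, $T\cong S_3$, and $j(E)$ lies in the family $j_{10}(t)$ of \cite{JM};
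\item $q=7$, $T\cong\zZ3$, and $j(E)$ lies in one of the families $j_1(t),j_2(t),j_3(t)$.
\end{enumerate}
\end{corx}

\begin{remark}
Theorem \ref{thm:C} fails for curves with $j=0$ (Example \ref{ex:types}). We do not compute $q_0$ or $J'$, and we do not rule out the quadratic alternative in Theorem \ref{thm:C}. See Section \ref{sec:concluding}.
\end{remark}

\subsection{Related results}
Brau and Jones \cite{BJ} found the first family of Corollary \ref{cor:D} and asked for a classification of non-abelian entanglements. Jones and McMurdy \cite{JM} determined the relevant modular curves of genus $0$, and pointed out that sporadic examples might occur at large level. Daniels and Morrow \cite{DM} found the $(p,q)$-entanglements not explained by the Weil pairing that occur infinitely often at a fixed level. Theorem \ref{thm:C} bounds the level, and Corollary \ref{cor:D} answers the question of Brau and Jones for prime division fields over $\Q$, up to finitely many $j$-invariants. Ramification has been used to bound entanglements in \cite{DL} and \cite[\S7]{Fu}, and Section \ref{sec:local} is in the same spirit.

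To prove Theorem \ref{thm:C} we show that $j(E)$ is an integer and then bound it. Le Fourn and Lemos \cite{LL} and Furio and Lombardo \cite{FL} followed this plan for a subgroup of index $3$ in the normalizer of a non-split Cartan subgroup, building on \cite{Maz,DaMe,BPR}. Two further difficulties arise here. The Fourier coefficient in Mazur's formal immersion argument is an exponential sum that may vanish modulo $\ell$, and this leads us to vary the local type at $q$ of the cusp form. Also, for $p=3$ the cusps form a single Galois orbit, so Runge's method does not apply. In that case we use the rank zero quotient at the archimedean place.

\subsection{Outline of paper}
Section \ref{sec:local} collects facts on images of Galois and ramification. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:AB}. In Section \ref{sec:integrality} we show that a non-abelian entanglement of large level forces $j(E)\in\Z$, and in Section \ref{sec:integral} we exclude this. Theorem \ref{thm:C} and Corollary \ref{cor:D} are deduced in Section \ref{sec:CD}, and Section \ref{sec:concluding} discusses what remains open.

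\subsection{Conventions}
We write $\chi_r$ for the mod $r$ cyclotomic character, $I_\ell$ for an inertia group at $\ell$, and $r^*=(-1)^{(r-1)/2}r$. The group of one-dimensional characters of a finite group $G$ is $\widehat G$. Viewing these as Galois characters, we have $\widehat T=\widehat G_p\cap\widehat G_q$. For an abelian group $C$, the subgroup of $m$-th powers is $C^m$. The stable Faltings height is denoted by $h$. Implied constants are absolute, or depend only on $\varepsilon$ when $\varepsilon$ appears.

\section{\bf Images of Galois and ramification}\label{sec:local}

We call an odd prime $r$ \cdef{full} if $G_r=\GL(2,\FF_r)$, \cdef{Borel} if $G_r$ is reducible, \cdef{Cartan} if $G_r$ is irreducible and normalizes a Cartan subgroup, and \cdef{exceptional} if $r\geq5$ and $G_r$ has projective image $S_4$. Every odd prime is of exactly one of these kinds. Put $j_0=3^3\cdot5\cdot7^5/2^7$. We will use the following known results.

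\begin{theorem}\label{thm:known}
Let $E/\Q$ be an elliptic curve and $r$ an odd prime.
\begin{enumerate}
\item \textup{(\cite{DL}; see \cite[\S4]{DLM})} The group $\widehat G_r/\langle\chi_r\rangle$ is cyclic of order dividing $r-1$. Its order is at most $2$ if $r$ is not Borel, and is $1$ if $r$ is full or exceptional.
\item \textup{(\cite{Maz,Ke}; see \cite[\S9]{LR})} If two odd primes $p<q$ are Borel, then $pq\in\{15,21\}$ and $j(E)\in J_{pq}$. There are no rational cyclic isogenies of degree $45$, $63$, $75$ or $147$. If $r\geq17$ is Borel, then $j(E)<0$, and $r\in\{17,37\}$ unless $E$ has CM.
\item \textup{(\cite{BPR,BDMTV,Zy,DGJ})} Suppose that $E$ has no CM. If $r$ is exceptional, then $r\in\{5,13\}$. If $j(E)=j_0$, then all odd primes other than $7$ are full. If $j(E)\neq j_0$ and $r$ is Cartan, then there is a Cartan subgroup $C_r$, with normalizer $N_r$, such that $C_r^3\subseteq G_r\subseteq N_r$. It is non-split unless $r\leq7$ and $G_r=N_r$. For $r=7$ we have $G_7=N_7$.
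\item \textup{(\cite{Le1,Le2})} Suppose that $E$ has no CM. If $E$ has a Borel prime, or some $G_s$ normalizes a split Cartan subgroup, then all primes $r>37$ are full. In the second case, if some $r\geq11$ is Cartan, then $j(E)\in\Z$.
\end{enumerate}
\end{theorem}

For a Cartan prime as in (3), let $K_r$ be the quadratic field fixed by $G_r\cap C_r$. Since $C_r^3$ contains elements of non-square determinant, $K_r\neq\Q(\sqrt{r^*})$. By (1), the maximal abelian subfield of $\Q(E[r])$ is then $K_r(\zeta_r)$.

Let $e_\ell$ be the least degree of an extension of $\Q_\ell^{\rm nr}$ over which $E$ is semistable, and let $r\neq\ell$. We recall the following from \cite[\S5.6]{Se}. If the reduction at $\ell$ is potentially multiplicative, then $e_\ell\leq2$ and $I_\ell$ acts on $E[r]$ by unipotent matrices up to sign. Otherwise $I_\ell$ acts through a group of $e_\ell$ automorphisms of the reduced curve, faithfully if $r$ is odd, and $e_\ell\mid24$. For odd $\ell$ this group is cyclic of order $1,2,3,4$ or $6$, unless $\ell=3$ and $e_3=12$.

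The next lemma is essentially known; compare \cite{Se,Zy,FL}.

\begin{lemma}\label{lem:inertia}
Let $r\geq5$ be a prime that does not divide $\#G_r$, and put $e=e_r$.
\begin{enumerate}
\item Suppose that $E$ is potentially supersingular at $r$. Then $e\mid r+1$, and $I_r$ acts on $E[r]\cong\FF_{r^2}$ by $\theta\nu$, where $\theta$ is a fundamental character of level $2$ and $\nu^e=1$. The image of $I_r$ is $\FF_{r^2}^\times$, unless $9\nmid r^2-1$ and it has index $3$.
\item Suppose that $r\geq11$ and that $G_r$ normalizes a non-split Cartan subgroup $C_r$. Then $E$ is potentially supersingular at $r$, and the group $\FF_{r^2}^\times$ in \textup{(1)} is $C_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $3\mid e$ then $j(E)\equiv0\bmod r$, and if $e=4$ then $j(E)\equiv1728\bmod r$. So supersingularity gives $e\mid r+1$. Consider $[r](X)$ in the formal group of a good model, with $v(r)=1$. Some quadratic twist of $E$ has such a model over an extension of degree $e'\leq4$. A break in the Newton polygon at $X^r$ would give $r$-torsion points of valuation $k/(e'r(r-1))$ with $0<k<e'$, and hence wild ramification. So every non-zero point has valuation $1/(r^2-1)$. Taking leading terms identifies $E[r]$ with an $\FF_{r^2}$-line on which $I_r$ acts by $\theta\nu$, where $\nu$ comes from the change of model. Now $\theta\nu=\theta^a$ with $a\equiv1\bmod (r^2-1)/e$. Since $8\mid r^2-1$, we get $\gcd(a,r^2-1)=1$, unless it is $3$ and $9\nmid r^2-1$.

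(2) Otherwise $I_r$ acts by $\chi_r\nu\oplus\nu^{-1}$, where $\nu$ has values in $\FF_r^\times$ and $\nu^e=1$. Then $G_r$ has an element with eigenvalues in $\FF_r$ and projective order at least $(r-1)/3>2$. This is impossible, since elements of $N_r\setminus C_r$ have projective order $2$. In the supersingular case a generator of inertia has projective order at least $(r+1)/3>2$, so it lies in $C_r$.
\end{proof}

\begin{lemma}\label{lem:dihedral}
Suppose that $E$ has no CM, $T$ is non-abelian, and $r\in\{p,q\}$ is a Cartan prime with $r\geq11$. Then $T\cong D_m$ with $m\mid e_r$. If $3\mid m$, then $G_r=N_r$.
\end{lemma}

\begin{proof}
The kernel $M$ of $G_r\to T$ lies in $C_r$, since otherwise $T$ would be a quotient of $G_r\cap C_r$. The image of $I_r$ in $T$ is killed by $e_r$, as one sees in the other division field. So $M\supseteq C_r^{e_r}$ by Lemma \ref{lem:inertia}, and $(G_r\cap C_r)/M$ is cyclic of order $m\mid e_r$. Complex conjugation acts on it by $x\mapsto x^r=x^{-1}$. Finally, if $G_r\neq N_r$, then Lemma \ref{lem:inertia} shows that $G_r\cap C_r$ has order prime to $3$.
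\end{proof}

\begin{lemma}\label{lem:ramified}
Suppose that $E$ has no CM, $j(E)\neq j_0$, and $r$ is Cartan. Let $\ell\neq r$ be an odd prime with $\sqrt{\ell^*}\in\Q(E[r])$. Then $e_\ell=4$, or $\ell=3$ and $e_3=12$. Moreover:
\begin{enumerate}
\item if $\ell\equiv1\bmod4$, then $\ell=a^2+b^2$ with $r\mid ab$;
\item if $\ell\equiv3\bmod4$ and $C_r$ is non-split, then $-\ell$ is not a square modulo $r$.
\end{enumerate}
In particular $\ell\neq5$, and $\ell\notin\{13,17,37\}$ if $r\geq5$.
\end{lemma}

\begin{proof}
The prime $\ell$ ramifies in $K_r$, so the image of $I_\ell$ contains an element $i\in N_r\setminus C_r$. It has trace $0$ and determinant $1$, hence order $4$. This gives the claim on $e_\ell$. If $e_3=12$, then $C_r\cap\SL(2,\FF_r)$ has an element of order $3$. For non-split $C_r$ this means $3\mid r+1$, which is (2).

Now let $e_\ell=4$. Then $E$ has good reduction over $\Q_\ell(\ell^{1/4})$, and $G_r$ contains the Frobenius endomorphism $\phi$ of the reduced curve over $\FF_\ell$. If $\ell\equiv1\bmod4$, then $\phi=a+bi$ with $a^2+b^2=\ell$. Either $\phi\in C_r$, which forces $r\mid b$, or $\phi$ has trace $0$ and $r\mid a$. If $\ell\equiv3\bmod4$, then $\phi i\phi^{-1}=i^\ell=-i$. So $\phi$ and $i\phi$ have trace $0$ and square $-\ell$. One of them lies in $C_r$, which proves (2).
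\end{proof}

\begin{lemma}\label{lem:twoCartan}
If $E$ has no CM and both $p$ and $q$ are Cartan, then $\#\widehat T\leq2$.
\end{lemma}

\begin{proof}
The square of a character of $T$ lies in $\langle\chi_p\rangle\cap\langle\chi_q\rangle=1$. So if $\#\widehat T>2$, then $F$ contains every quadratic subfield of both division fields, and in particular $\sqrt{p^*}$ and $\sqrt{q^*}$. Let $r\in\{p,q\}$ with $r\geq5$. By Lemma \ref{lem:ramified}, $r\neq5$ and $e_r=4$. If $r\geq11$, then $C_r$ is non-split and $r\equiv3\bmod4$ by Lemma \ref{lem:inertia}. If $r=7$, then $E$ is potentially supersingular at $7$, so $16\mid\#G_7$ and $C_7$ is again non-split. In all cases $p\equiv q\equiv3\bmod4$.

If $C_p$ is non-split, then Lemma \ref{lem:ramified} gives $(\frac pq)=(\frac qp)=1$, contradicting quadratic reciprocity. So $p=3$ and $C_3$ is split. As $(\frac{-3}q)=-1$, we have $q\geq11$, and $j(E)\in\Z$ by Theorem \ref{thm:known}(4). By \cite[Theorem 1.2]{Zy}, $j(E)=(u-6-27/u)^3$ for some $u\in\Q$. Then $u$ is an integer dividing $27$, and $j(E)\in\{0,20^3,-32^3,-1728\}$. The first three values are CM. The last is not congruent to $1728$ modulo $q$, contradicting $e_q=4$.
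\end{proof}

\section{\bf Proofs of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:AB}

We begin with the non-abelian case.

\begin{prop}\label{prop:nonab}
Suppose that $E$ has no CM and $T$ is non-abelian. Then $T\cong S_3$, or $T\cong D_6$ and $p=3$ is Borel. Any $r\in\{p,q\}$ with $r\geq5$ is Cartan, except that $q$ may be exceptional when $p=2$. If $p=3$, then $F$ contains $\Q(\zeta_3,\Delta_E^{1/3})$, and this field has degree $6$.
\end{prop}

\begin{proof}
If $3\mid\#G_3$, then $G_3$ has a unique quotient isomorphic to $S_3$, and it cuts out $\Q(\zeta_3,\Delta_E^{1/3})$; see \cite[\S5.3]{Se}. Write $\{p,q\}=\{r,s\}$ with $r\geq5$.

If $r$ is full, then $\mathrm{PSL}(2,\FF_r)$ is a composition factor of $T$, but not of $G_s$. If $r$ is Borel, then $[T,T]$ has order $r$. Now $[G_s,G_s]$ can have a quotient of order $r$ only if $s$ is Cartan and $r\mid s^2-1$. This forces $s\geq11$, contradicting Lemma \ref{lem:dihedral}. If $r$ is exceptional, then $r\in\{5,13\}$. The kernel of $G_r\to T$ does not contain $[G_r,G_r]$, so its projective image lies in the Klein subgroup of $S_4$. Hence $F$ contains an $S_3$-extension with quadratic subfield $\Q(\sqrt r)$. This is impossible if $s=3$ by the first paragraph, if $s$ is exceptional by Theorem \ref{thm:known}(1), and if $s\geq5$ is Cartan by Lemma \ref{lem:ramified}. So $s=2$, and the second assertion follows.

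If $p=2$, then $T\cong S_3$. Otherwise $q$ is Cartan, so $[T,T]$ is cyclic. If $p=3$ is full or Borel, the only such quotients of $G_3$ are $S_3$ and, in the Borel case, $D_6$. If $p$ is Cartan, then $[T,T]$ has index $2$ by Lemma \ref{lem:twoCartan}, and hence odd order. This excludes $p=3$, since $N_3$ is a $2$-group. It gives $T\cong S_3$ by Lemma \ref{lem:dihedral} if $q\geq11$, and because $\#G_5\mid96$ if $(p,q)=(5,7)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
If $p=2$, then $T$ is a subquotient of $S_3$. So let $p$ be odd. By Proposition \ref{prop:nonab}, two cases remain.

\begin{enumerate}
\item Suppose that $E$ has CM by an order $\OO$ of $K$. Then $K\subseteq F$ (see \cite[\S3]{DLM}). Let $G_n'\subseteq(\OO/n)^\times$ be the image of $\Gal(\Qbar/K)$. By \cite[Theorem 1.4]{BC}, $\OO^\times G'_n=(\OO/n)^\times$. So $\Gal(F/K)\cong(G'_p\times G'_q)/G'_{pq}$ is a subquotient of $\OO^\times$, on which complex conjugation acts by inversion. Thus $T\cong D_m$ with $m\mid\#\OO^\times$. If $\OO=\Z[i]$, take a good prime $\ell$ with $\ell\equiv3\bmod4$ and $\ell\equiv1\bmod pq$. The square of its Frobenius is $-\ell$, so $-1\in G'_{pq}$ and $m\leq2$. Hence $m\in\{1,2,3,6\}$.

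\item Suppose that $E$ has no CM and $T$ is abelian. If $p=3$, or if neither prime is Borel, then $\#T\leq4$ by Theorem \ref{thm:known}(1). Otherwise $\{p,q\}=\{r,s\}$, where $r\geq5$ is Borel and $s\geq5$ is not. The group $W=\widehat T\cap\langle\chi_s\rangle$ has index at most $2$ in $\widehat T$. It is cyclic, and restriction to $I_s$ shows that $\#W\mid e_s$. It remains to exclude the case where the index is $2$ and $\#W\in\{4,6\}$. In that case $s$ is Cartan, and $s\leq7$ because $\#W\nmid s+1$. Since $W$ embeds in $\widehat G_r/\langle\chi_r\rangle$, we have $\#W\mid r-1$, so $r\in\{13,17,37\}$. Also $\#W=s-1$, so $\widehat T=\widehat G_s$ contains three quadratic characters. These are all the quadratic characters of $G_r$. Hence $\sqrt r\in\Q(E[s])$, contradicting Lemma \ref{lem:ramified}.
\end{enumerate}

The following examples complete the proof.

\begin{example}\label{ex:types}
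Let $K=\Q(\zeta_3)$ and $E_k\colon y^2=x^3+k$. Then $\Q(E_k[2])=K(k^{1/3})$ and $\Q(E_k[3])=K(\sqrt k,(4k)^{1/3})$. So $E_1$ has type $\zZ2$ at $(2,3)$, and $E_{2000}$ has type $(\zZ2)^2$ at $(3,5)$.

Let $q\equiv-1\bmod9$. Then $K(q^{1/3})/K$ has conductor $q$, so it lies in the ray class field modulo $q$, and hence in $\Q(E_k[q])$ for every $k$. Therefore $E_q$ has type $S_3$ at $(2,q)$, and $E_{16q^*}$ has type $D_6$ at $(3,q)$.

The curve $y^2=x^3-x$ has trivial type at $(2,3)$, and $y^2=x^3+x^2-2x-1$ has type $\zZ3$ at $(2,7)$. By \cite[\S5]{DLM}, the quartic subfield of $\Q(\zeta_{13})$ lies in some $\Q(E[5])$, and the sextic subfield lies in some $\Q(E[7])$. By what we have proved, the resulting types at $(5,13)$ and $(7,13)$ are $\zZ4$ and $\zZ6$.
\end{example}

\subsection{Proof of Theorem \ref{thm:A}}
By Theorem \ref{thm:B}, $\widehat T\neq1$. As the entanglement is not Weil, $\widehat T$ embeds in $\widehat G_r/\langle\chi_r\rangle$ for each odd $r\in\{p,q\}$.

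\begin{enumerate}
\item Let $p=2$. The entanglement is not discriminant, so $F=\Q(E[2])$ is cubic. Hence $\Delta_E$ and $j(E)-1728$ are squares. By Theorem \ref{thm:known}, $q$ is Borel and $q\in\{7,13\}$. For $q=7$ these entanglements are parametrized by $j_1,j_2,j_3$; see \cite[\S8.1]{DM} and \cite[\S4]{DLM}. For $q=13$ there is a $t\in\Q^\times$ with
$$j(E)-1728=(t^2+6t+13)(t^6+10t^5+46t^4+108t^3+122t^2+38t-1)^2/t,$$
and so a rational point with $t\neq0$ on $\mathcal E\colon y^2=t(t^2+6t+13)$. There is no such point (compare \cite{DGJ}), as a descent by $2$-isogeny shows. On $\mathcal E$, the class of $t$ modulo squares is $1$ or $13$. On $y^2=x(x^2-12x-16)$, the class of $x$ is $\pm1$, because $w^2=2u^4-12u^2v^2-8v^4$ has no non-zero solution in $\Q_2$. So $\mathcal E$ has rank $0$. Since $\#\mathcal E(\FF_3)=4$ and the only point $(0,0)$ of order $2$ is not a double, $\mathcal E(\Q)=\{O,(0,0)\}$.

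\item Let $p$ be odd. Then $E$ has no CM, since otherwise the entanglement would be CM. If $r\in\{p,q\}$ is not Borel, then $r$ is Cartan and $\#\widehat T=2$, so the entanglement is fake CM. Thus both primes are Borel, $pq\in\{15,21\}$, and $j(E)\in J_{pq}$. By Proposition \ref{prop:nonab}, $T$ is abelian. It has order $2$ because $\widehat T$ embeds in $\widehat G_3/\langle\chi_3\rangle$.
\end{enumerate}

Conversely, let $q\in\{5,7\}$. Each value in $J_{3q}$ is the $j$-invariant of a curve of conductor $50$ if $q=5$, or $162$ if $q=7$. The reduction at $2$ is multiplicative, so the isogeny characters $\lambda_3,\lambda_q$ are unramified outside $3q$, and $\lambda_5$ is a power of $\chi_5$. Let $E$ be the twist by a prime $d>7$ with $d\equiv1\bmod4$.

For $r=3,q$, the field $\Q(E[r])$ contains a quadratic field ramified at $d$ and unramified outside $3qd$. For $r=5$ it is $\Q(\sqrt d)$, and for $r=3,7$ it is cut out by the cube of the twisted isogeny character. So each division field contains a biquadratic subfield of $\Q(\sqrt{-3},\sqrt{q^*},\sqrt d)$, and $F\neq\Q$. The only quadratic subfield of $\Q(E[r])$ unramified at $d$ is $\Q(\sqrt{r^*})$, so the entanglement is not Weil. It is not fake CM either. Indeed, if $G_r$ normalized a Cartan subgroup it would be diagonalizable, giving a cyclic isogeny of degree $3qr$. This proves Theorem \ref{thm:A}.

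\section{\bf Non-abelian entanglements: integrality}\label{sec:integrality}

In this section and the next, $E/\Q$ has no CM, $T$ is non-abelian, and $q$ is larger than a suitable absolute constant.

By Theorem \ref{thm:known}(4) and Proposition \ref{prop:nonab}, $T\cong S_3$, and $p$ is full if $p=3$. For $r\in\{p,q\}$ with $r\neq3$, we have $r\equiv2\bmod3$, and $G_r$ is the whole normalizer of a non-split Cartan subgroup. For $r\geq11$ this follows from Lemmas \ref{lem:inertia} and \ref{lem:dihedral}. It is clear for $r=2,5$, and the non-split normalizer for $r=7$ has no quotient $S_3$.

For such $r$, identify $E[r]$ with $\FF_{r^2}$. Then $T$ acts faithfully on the three classes of $\FF_{r^2}^\times$ modulo cubes. Any two faithful $T$-sets with three elements are uniquely isomorphic, and we denote all of them by $\Omega$. Elements of $\FF_r^\times$ are cubes, so each line of $E[r]$ has a class in $\Omega$, which we call its \cdef{colour}. There are $(r+1)/3$ lines of each colour.

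\begin{theorem}\label{thm:integral}
Under these assumptions, $j(E)\in\Z$.
\end{theorem}

Suppose that a prime $\ell$ divides the denominator of $j(E)$. By Lemma \ref{lem:inertia}, $\ell\neq q$. A Frobenius element at $\ell$ has eigenvalues $\pm(1,\ell)$ on $E[q]$. In $N_q$ such an element is scalar or has trace $0$, so $\ell\equiv\pm1\bmod q$. In particular $\ell\geq2q-1$, and $\ell$ does not divide the order of
$$\cG=\PGL(2,\zZ n),\qquad n=pq.$$
Fix embeddings of $\Qbar$ in $\C$ and $\Qbar_\ell$, and let $\OO\subseteq\Qbar$ be the resulting valuation ring. Congruences below are modulo its maximal ideal.

\subsection{The modular curve}
Let $X/\Q$ be the compactified curve classifying elliptic curves with a basis of the $n$-torsion up to scalars. The group $\cG$ acts on $X$ over $\Q$. Its diagonal subgroup $A$ permutes the geometric components transitively, and $X/A\cong X_0(n^2)$. Put
$$u=\begin{psmallmatrix}1&1\\0&1\end{psmallmatrix},\qquad S=\begin{psmallmatrix}0&-1\\1&0\end{psmallmatrix},\qquad R=S^{-1}u,\qquad U=\langle u\rangle\subseteq\cG.$$
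The basis $(-1/n,z/n)$ on $\C/(\Z+z\Z)$ gives an $\SL(2,\Z)$-equivariant map from the upper half plane to $X(\C)$. At the cusp $\infty$ we use the parameter $t=e^{2\pi iz/n}$, and we expand $\omega\in V=H^0(X_{\Qbar},\Omega^1)$ as $\sum a_k(\omega)t^k\,dt/t$. On $V^A=S_2(\Gamma_0(n^2))$ this is the usual Fourier expansion. We call $\omega$ \cdef{integral} if its expansions at all cusps have coefficients in $\OO$. This property is preserved by $\cG$. For $\omega\in V^A$ it can be checked at $\infty$ alone \cite[\S1.6]{Ka}.

We have $a_1(x\omega)=\psi(x)a_1(\omega)$ for $x\in U$, where $\psi$ is a faithful character of $U$. A linear form with this property is a \cdef{Whittaker functional}. An irreducible representation has at most one up to scalars, and is \cdef{generic} if it has a non-zero one.

Let $V_0\subseteq V$ be the space of differentials that come from the largest quotient of $\Jac(X)$ with finitely many rational points. It is stable under $\cG$. By Kolyvagin and Logachev \cite{KL}, $V_0$ contains every form in $V^A$ that belongs to a newform $f$ with $L(f,1)\neq0$.

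For a character $\mu$ of $\FF_q^\times$ with $\mu^2\neq1$, let $\pi(\mu)$ be the space of functions $\phi$ on $\FF_q^2\setminus\{0\}$ with $\phi(cx)=\mu(c)^2\phi(x)$. With the action $(g\phi)(x)=\mu(\det g)\phi(g^{-1}x)$, it is an irreducible principal series representation of $\PGL(2,\FF_q)$. Its Whittaker functional is
$$\Lambda_q(\phi)=\sum_{b\in\FF_q}\psi(b)\phi(b,1).$$
The vectors fixed by the diagonal subgroup are the multiples of $(x,y)\mapsto\mu(xy)$. So $S$ acts on them by $\mu(-1)$, and no non-zero vector is fixed by a Borel subgroup.

\subsection{Forms of rank zero with prescribed type}
Like Merel \cite{Mer}, we use Manin symbols to show that a winding element is non-zero.

\begin{prop}\label{prop:nonvanishing}
For each generic irreducible representation $\pi_p$ of $\PGL(2,\FF_p)$ there is a sign $\epsilon$ with the following property. If $\mu^2\neq1$ and $\mu(-1)=\epsilon$, then $V_0$ contains a copy of $\Pi=\pi_p\otimes\pi(\mu)$, and this copy contains an integral form $\omega_0$ with $a_1(\omega_0)=1$.
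\end{prop}

\begin{proof}
Fix an invariant Hermitian product on $\Pi\otimes\C$ and a unit vector $v_1$ with $uv_1=e^{2\pi i/n}v_1$. The vectors $av_1$ for $a\in A$ are orthonormal. Their sum $v$ satisfies $\|v\|^2=\#A\leq n$, and it is a pure tensor $v_p\otimes v_q$. Since $\langle Sv,v\rangle=\mu(-1)\langle Sv_p,v_p\rangle\|v_q\|^2$ is real, we can choose $\epsilon$ so that $\langle Sv,v\rangle\leq0$.

We claim that $v\notin\Pi^S+\Pi^R$. Otherwise there is an $x$ with $Rx=x$ and $v-x\in\Pi^S$. Then
$$(1-u)x=(1-S)x=(1-S)v.$$
Selberg's bound $\lambda_1\geq3/16$ implies that $\|x\|\ll\|(1-u)x\|+\|(1-S)x\|$ in every unitary representation of $\SL(2,\zZ n)$ without invariant vectors \cite[\S4.4]{Lu}. Hence $\|x\|\ll\sqrt n$. On the other hand $Sv$ is fixed by $A$, so
$$|1-e^{2\pi i/n}|\cdot|\langle x,v_1\rangle|=|\langle v-Sv,v_1\rangle|=1-\langle Sv,v\rangle/\#A\geq1.$$
Thus $\|x\|\geq n/2\pi$, which is a contradiction for large $q$.

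By \cite{Man}, the map $g\mapsto g\{0,\infty\}$ identifies $H_1(X(\C),{\rm cusps};\C)$ with the quotient of $\C[\cG]$ by the left ideal generated by $1+S$ and $1+R+R^2$. Let $\beta$ be the $\Pi$-isotypic component of $\sum_{a\in A}a\in\C[\cG]$. It is self-adjoint, and it has real coefficients because all characters of $\cG$ are real. If $\beta$ lay in that left ideal, taking adjoints would give $v=\beta v_1\in\Pi^S+\Pi^R$. So $\beta\{0,\infty\}\neq0$. This chain is closed, because $\sum_a a(\infty)$ and $\sum_a a(0)$ are fixed by Borel subgroups. Being real, it has a non-zero integral against some holomorphic form.

Therefore $\int_0^{i\infty}$ does not vanish on the $\Pi$-isotypic part of $V^A$. The Hecke operators $T_k$ with $\gcd(k,n)=1$ commute with $\cG$, so this part contains an eigenform with non-zero integral. Its newform has $L(f,1)\neq0$. The translates of the eigenform then span a subspace of $V_0$ that contains a copy of $\Pi$ and consists of eigenforms. Let $\omega_0$ be the vector $v$ of this copy. It is a non-zero eigenform on $\Gamma_0(n^2)$, and a sum of eigenvectors of $U$ with faithful characters. So $a_k(\omega_0)=0$ if $\gcd(k,n)>1$, and $a_k(\omega_0)=a_k(f)a_1(\omega_0)$ otherwise. After scaling, $a_1(\omega_0)=1$ and $\omega_0$ is integral.
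\end{proof}

\subsection{Proof of Theorem \ref{thm:integral}}
Over $\Qbar_\ell$, the curve $E$ is a Tate curve with parameter $t_E^n$, where $v_\ell(t_E)\geq1/p$ because $q\nmid\#G_q$. The basis $(\zeta_n^{-1},t_E)$ of $E[n]$ defines a point $P\in X(\Qbar)$ in the residue disc of $\infty$, with $t(P)=t_E$. Let $H\subseteq\cG$ be the image of Galois in this basis, so that $\sum_{g\in H}gP$ is a rational divisor. We may identify $E[q]$ with $\FF_{q^2}$ so that our basis is $(1,\alpha)$. After multiplying $t_E$ by a root of unity, $\alpha$ has trace $0$. Put $\delta=\alpha^2\in\FF_q^\times$.

\begin{lemma}\label{lem:form}
There is an integral form $\omega\in V_0^H$ with $a_1(\omega)\not\equiv0$.
\end{lemma}

\begin{proof}
Let $M$ be the $\OO[T]$-module of functions $\Omega\to\OO$ with sum $0$. Let $H_p$ and $U_p$ be the images of $H$ and $U$ in $\PGL(2,\FF_p)$.

\emph{The factor at $p$.} Choose a linear form $\xi\not\equiv0$ on $M$ with $\xi(xm)=\psi(x)\xi(m)$ for $x\in U_p\cap H_p$. This is possible, because the intersection is trivial if $p\geq5$ and embeds in $T$ if $p\leq3$. To $m\in M$ attach the function on $\PGL(2,\FF_p)$ that is supported on $U_pH_p$ and sends $xg$ to $\psi(x)\xi(gm)$. This is an $H_p$-equivariant map to the representation induced from $\psi|_{U_p}$, which is the direct sum of the generic irreducible representations. The projectors onto the summands preserve $\OO$-valued functions. So there are a summand $\pi_p$ and an $H_p$-equivariant map $\iota\colon M\to\pi_p$ such that each $\iota(m)$ is $\OO$-valued and the form $m\mapsto\iota(m)(1)$ is $\not\equiv0$. Evaluation at $1$ is a Whittaker functional $\Lambda_p$ on $\pi_p$. Let $\epsilon$ be the sign given by Proposition \ref{prop:nonvanishing}.

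\emph{The factor at $q$.} Let $\mu^2\neq1$ and $\mu(-1)=\epsilon$. For $m\in M$ define $\phi_m\in\pi(\mu)$ by $\phi_m(x)=\mu(x^{q+1})m(x)$, where $m$ is evaluated at the colour of $x$. Then $g\phi_m=\phi_{gm}$ for $g\in C_q$, and $g\phi_m=\epsilon\phi_{gm}$ for $g\in N_q\setminus C_q$. The module $M$ has a perfect symmetric form preserved by $T$, and a perfect alternating form on which $T$ acts by the sign. So there are bases $(m_1,m_2)$ and $(m_1',m_2')$ of $M$, depending only on $\epsilon$, such that
$$w=\iota(m_1)\otimes\phi_{m_1'}+\iota(m_2)\otimes\phi_{m_2'}\in\Pi=\pi_p\otimes\pi(\mu)$$
is fixed by $H$. Put $\Lambda=\Lambda_p\otimes\Lambda_q$ and $m=\sum_i\iota(m_i)(1)m_i'$. Then $m\not\equiv0$, we have $\Lambda(gw)\in\OO$ for all $g\in\cG$, and
$$\Lambda(w)=\sum_{k\in\FF_q^\times}\mu(k)s(k),\qquad\text{where}\quad s(k)=\sum_{b^2-\delta=k}\psi(b)\,m(b+\alpha).$$

\emph{The choice of $\mu$.} Suppose that $\Lambda(w)\equiv0$ for all $\mu$ as above. By Fourier inversion, $s(k)+\epsilon s(-k)$ is congruent to a combination of the trivial and quadratic characters, so it takes at most two values in the residue field. There are at least $(q-5)/2$ elements $b\neq0$ for which $2\delta-b^2$ is a non-square. For these $b$, and $k=b^2-\delta$, we have $s(-k)=0$ and
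$$s(k)=m(b+\alpha)\psi(b)+m(-b+\alpha)\psi(b)^{-1}.$$
Since $m$ has sum $0$, it is $\equiv0$ on at most one colour, which accounts for at most $(q+1)/3$ values of $b$. For the others, $\psi(b)$ satisfies one of at most $9\cdot2$ quadratic equations over the residue field. The $\psi(b)$ are pairwise incongruent, so $(q-5)/2\leq(q+1)/3+36$. This is false for large $q$.

Fix $\mu$ with $\Lambda(w)\not\equiv0$. Embed $\Pi$ in $V_0$ by Proposition \ref{prop:nonvanishing}, scaling so that $a_1$ restricts to $\Lambda$, and let $\omega$ be the image of $w$. Schur orthogonality gives
$$\omega=\frac{\dim\Pi}{\#\cG}\sum_{g\in\cG}\Lambda(g^{-1}w)\,g\omega_0,$$
so $\omega$ is integral.
\end{proof}

We conclude with Mazur's argument \cite{Maz}. The divisor $\sum_{g\in H}(gP-g\infty)$ has degree $0$ on each component of $X$. It differs from its Galois conjugates by cuspidal divisors, which are torsion by the Manin--Drinfeld theorem. So a multiple of its class is rational, and the $\ell$-adic integral of any form in $V_0$ over it vanishes. For the form $\omega$ of Lemma \ref{lem:form} this says
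$$\#H\cdot\sum_{k\geq1}\frac{a_k(\omega)}k\,t_E^k=0.$$
But $v_\ell(t_E)>1/(\ell-1)$, so the first term has smaller valuation than all the others. This contradiction proves Theorem \ref{thm:integral}.

\section{\bf Non-abelian entanglements: integral points}\label{sec:integral}

We keep the assumptions of Section \ref{sec:integrality}, so $j(E)\in\Z$, and we derive a contradiction. Write $E(\C)=\C/(\Z+\tau\Z)$ with $\tau$ in the standard fundamental domain, and put $y=\im\tau$.

The function $\lambda(z)=-\log(|\Delta(z)|(\im z)^6)$ is $\SL(2,\Z)$-invariant and bounded below. For $\im z\geq\sqrt3/2$ it equals $2\pi\im z-6\log\im z+O(1)$. If an elliptic curve over $\Qbar$ has integral $j$-invariant, then $12$ times its Faltings height is the average of $\lambda$ over its conjugates, up to an absolute constant. In particular $h(E)\ll y$.

\subsection{The case $p\neq3$}
We use Runge's method, expressed through heights. Over $K=K_q$, Galois acts on $\Omega$ by cyclic permutations. Sort the cyclic subgroups $Z=Z_p\oplus Z_q$ of order $n$ in $E$ by the cyclic permutation that takes the colour of $Z_p$ to that of $Z_q$. This gives three sets of size $(p+1)(q+1)/3\leq2n/3$, each stable under $\Gal(\Qbar/K)$. Let $\Sigma$ be the set that contains $\langle1/n\rangle$. The quotient of $E$ by this subgroup corresponds to $n\tau$.

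Since $K$ is imaginary quadratic, the height of $E/Z$ can be computed from its conjugates over $K$. Faltings' inequality $h(E/Z)\leq h(E)+\frac12\log n$ therefore gives
$$\frac{\lambda(n\tau)}{\#\Sigma}-O(1)\leq\frac1{\#\Sigma}\sum_{Z\in\Sigma}\lambda(E/Z)\leq\lambda(\tau)+6\log n.$$
So $3\pi y\leq2\pi y+O(\log(ny))$, and $h(E)\ll y\ll\log q$. By Masser and W\"ustholz \cite{MW}, a prime $q$ that is not full satisfies $q\ll\max(1,h(E))^{O(1)}$. This is a contradiction for large $q$.

\subsection{The case $p=3$: a lower bound}
From now on $p=3$. Then $F$ is the splitting field of $x^3-j(E)$, and $K=K_q=\Q(\sqrt{-3})$.

We use the period theorem of Gaudron and R\'emond \cite[Th\'eor\`eme 1.3]{GR} in dimension $2$. Let $(B,L)$ be a polarized abelian surface over a number field $k\subseteq\C$, and let $\varpi$ be a period that is not tangent to a proper abelian subvariety. Then
\begin{equation}\label{eq:period}
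(\deg_LB)^{1/2}\ll[k:\Q]\,\|\varpi\|_L^2\,\max\big(1,h(B),\log([k:\Q]\|\varpi\|_L^2)\big).
\end{equation}

\begin{lemma}\label{lem:lower}
We have $y\gg q^2$.
\end{lemma}

\begin{proof}
Let $E_1\colon y^2=x^3+1$, so that $E_1(\C)\cong\C/\OO_K$. The group $\Gal(\Qbar/K)$ acts on $E[q]$ and $E_1[q]$ by characters $\kappa,\kappa_1$ with values in $\FF_{q^2}^\times$. By Lemma \ref{lem:inertia}, we may choose the $\FF_{q^2}$-structures so that $(\kappa/\kappa_1)^{24}$ is unramified at the unique prime of $K$ above $q$. It is unramified elsewhere because both curves have potentially good reduction. As $K$ has class number $1$, we get $\kappa=\kappa_1$ over a field $k$ with $[k:\Q]\leq48$.

The $\FF_{q^2}$-linear isomorphism $E[q]\to E_1[q]$ with $1/q\mapsto1/q$ is then defined over $k$. Let $B$ be the quotient of $E\times E_1$ by its graph, so $h(B)\ll y+\log q$. Multiplication by $q$ induces an isogeny $B\to E\times E_1$ of degree $q^2$, which sends a period $\varpi$ of $B$ to $(1,1)$. Give $E$ the polarization of degree $\lceil y\rceil$ and $E_1$ the principal one, and let $L$ be the pullback of their product. Then
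$$\deg_LB=2\lceil y\rceil q^2,\qquad\|\varpi\|_L^2=\lceil y\rceil/y+2/\sqrt3\leq4.$$
Since $E$ and $E_1$ are not isogenous, $\varpi$ is not tangent to a proper abelian subvariety. Now \eqref{eq:period} gives $q\sqrt y\ll y+\log q$.
\end{proof}

\subsection{The case $p=3$: a rational divisor}
Let $Y/\Q$ be the modular curve classifying elliptic curves with a subgroup of order $q$ and a cube root of $j$. It is a quotient of $X/A$, uniformized by $z\mapsto(\C/(\Z+z\Z),\langle z/q\rangle,j^{1/3}(z))$. It has two cusps $\infty$ and $0$, which are rational and have widths $3q$ and $3$. Its genus $g$ is at most $(q+1)/4$. Through the parameter $t=e^{2\pi iz/3q}$, its holomorphic differentials form a subspace of $S_2(\Gamma_0(9q))$ that is stable under $T_k$ for $\gcd(k,3q)=1$. We write $\|\omega\|$ for the $L^2$-norm.

Let $\pi\colon Y\to X_0(q)$ be the natural map of degree $3$, and let $V'$ be the kernel of $\pi_*$ on differentials. It consists of the forms with $a_k=0$ whenever $3\mid k$. The least $k$ with $a_k\neq0$ is the \cdef{leading exponent} of a form. On $V'$ it is at most $2g-1<q$, and hence prime to $3q$.

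The space $V'$ is isotypic for the two-dimensional representation of $\PGL(2,\FF_3)$, which has no non-zero vector fixed by a Borel subgroup. So $V'$ is orthogonal to the forms that come from level $3q$. As $S_2(\Gamma_0(9))=0$, it has a basis $(\omega_f)_{f\in\cF}$, where $\cF$ is a Galois-stable set of newforms of level $9q$. Let $\cF_0$ be the Galois-stable subset where $L(f,1)\neq0$.

The region $\im z>1$ gives a disc $|t|<r=e^{-2\pi/3q}$ in $Y$. Any holomorphic differential $\omega$ on this disc satisfies
\begin{equation}\label{eq:disc}
\sum_{k\geq1}|a_k|^2r^{2k}/k\ll\|\omega\|^2,
\end{equation}
and the same holds at the cusp $0$ with radius $e^{-2\pi/3}$.

\begin{lemma}\label{lem:many}
We have $\#\cF_0\gg q^{1/2}$.
\end{lemma}

\begin{proof}
Let $\eta=\varrho(\im z)\,dt$ on the disc, extended by $0$ to $Y$. Here $\varrho$ is a fixed smooth function equal to $0$ below $1$ and to $1$ above $2$. By Hodge theory $\eta=\omega+\partial\varphi$, where $\omega$ is holomorphic and $\varphi$ has mean $0$ for the hyperbolic measure. The form $d\eta$ has hyperbolic density $O(1/q)$ and is supported on a set of area $O(q)$. By Stokes' theorem and Selberg's bound,
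$$\|\partial\varphi\|^2\ll\Big|\int_Y\overline\varphi\,d\eta\Big|\ll q^{-1/2}\|\varphi\|\ll q^{-1/2}\|\partial\varphi\|.$$
Hence $\omega-dt$ has norm $O(q^{-1/2})$ on the disc, and $\omega$ has norm $O(q^{-1/2})$ outside the smaller disc $\im z>3$. The first bound and \eqref{eq:disc} give $\int_{2i}^{i\infty}(\omega-dt)\ll(q^{-1}\log q)^{1/2}$. The second, with the mean value inequality and \eqref{eq:disc} at the cusp $0$, gives $\int_0^{2i}\omega\ll q^{-1/2}$. So $\int_0^{i\infty}\omega=-1+o(1)$.

For holomorphic $\omega'$, the product $\langle\omega',\eta\rangle$ is a bounded multiple of $a_1(\omega')$, and it vanishes on forms pulled back by $\pi$. Expanding $\omega$ in the orthogonal basis $(\omega_f)$, and using $\int_0^{i\infty}\omega_f=-L(f,1)$, we find
$$1\ll\sum_{f\in\cF_0}|L(f,1)|/\|\omega_f\|^2.$$
The lemma follows from the convexity bound $L(f,1)\ll q^{1/4+\varepsilon}$ and the bound $\|\omega_f\|^2\gg q^{1-\varepsilon}$ of Hoffstein and Lockhart \cite{HL}.
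\end{proof}

Identify $\Omega$ with the set of cube roots of $j(E)$. Each line $Z\subseteq E[q]$, together with its colour, gives a point $P_Z\in Y(\Qbar)$. The divisor
$$\mathcal D=\sum_Z(P_Z)-q(\infty)-(0)$$
is rational, and $\pi_*\mathcal D$ is the divisor of $j-j(E)$. So the class of $3\mathcal D$ lies in the abelian subvariety $(3-\pi^*\pi_*)\Jac(Y)$, whose differentials are $V'$.

Put $t_0=e^{2\pi i\tau/3q}$. By Lemma \ref{lem:lower},
\begin{equation}\label{eq:small}
|t_0|\leq e^{-cq}\qquad\text{for an absolute constant }c>0.
\end{equation}
One point $P_Z$ is near the cusp $0$, with local parameter of size $|t_0|^q$. The others are the points $\tau+b$, where $b$ runs over a set $\mathcal B\subseteq\zZ{3q}$ that maps bijectively to $\zZ q$. The class of $b$ modulo $3$ records the colour, so it is not constant. The only $K$-linear relation among the $q$-th roots of unity is that their sum vanishes. Hence the numbers
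$$\sigma_k=\sum_{b\in\mathcal B}e^{2\pi ikb/3q},\qquad k\in(\zZ{3q})^\times,$$
are the conjugates of a non-zero algebraic integer.

Let $\mathcal I(\omega)$ be the sum of the integrals of $\omega$ from the nearby cusp to each $P_Z$. If $\omega$ has leading exponent $k<q$, then \eqref{eq:disc} gives
\begin{equation}\label{eq:I}
\mathcal I(\omega)=\frac{a_k\sigma_k}k\,t_0^k+O\big(q\|\omega\||t_0|^{k+1}\big).
\end{equation}
In the same way, $\mathcal I(\omega)\ll q\|\omega\||t_0|$ for all $\omega$. Let $\cF_1$ be the union of the Galois orbits in $\cF_0$ on which $\mathcal I(\omega_f)$ vanishes identically, and put $\cF_2=\cF_0\setminus\cF_1$. We show that both sets are small.

\begin{lemma}\label{lem:F1}
We have $\#\cF_1<\lceil\log^2q\rceil$.
\end{lemma}

\begin{proof}
Put $d=\lceil\log^2q\rceil$ and suppose that $\#\cF_1\geq d$. The forms $\sum_{f\in\cF_1}a_k(f)\omega_f$ with $k<q$ span a space of dimension $\#\cF_1$ on which $\mathcal I$ vanishes. They have integer coefficients, and their norms and first $q$ coefficients are at most $q^{O(1)}$. Choose $d$ independent ones. By Cramer's rule, there are $d$ integer combinations of them with norms $q^{O(d)}$ and distinct leading exponents. For each of these exponents $k$, \eqref{eq:I} gives $|\sigma_k|\leq q^{O(d)}|t_0|$. All other conjugates are at most $q$, so
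$$1\leq\prod_k|\sigma_k|\leq q^{2q}\,q^{O(d^2)}\,e^{-cqd}.$$
This is false for large $q$.
\end{proof}

The next argument is related to the bounds for congruence numbers in \cite{MP}.

\begin{lemma}\label{lem:F2}
We have $\#\cF_2\ll\log q$.
\end{lemma}

\begin{proof}
Suppose that $d=\#\cF_2>0$. Let $k_1,\dots,k_m<q$ be the leading exponents of $V'$, so that the matrix $(a_{k_i}(f))$ is invertible. For $\Theta=\sum c_iT_{k_i}$, write $\Theta_f$ for its eigenvalue on $f$. The conditions $\Theta_f=0$ for $f\in\cF\setminus\cF_2$ are equivalent to
$$\sum_ic_i\sum_{f\in\cF\setminus\cF_2}a_{k_i}(f)a_{k_j}(f)=0\qquad(1\leq j\leq m).$$
This system has rank $m-d$ and integer coefficients of size $q^{O(1)}$. By Siegel's lemma it has a non-zero integer solution with $|c_i|\leq q^{O(q/d)}$. Fix the corresponding $\Theta$.

By \cite{KL}, the class of $\Theta\mathcal D$ is a rational torsion point of $\Jac(Y)$. Rational torsion injects modulo $5$, so it is killed by $T_5-6$, by the Eichler--Shimura relation. Put $\Theta'=(T_5-6)\Theta$. By Abel's theorem there is a $\gamma\in H_1(Y(\C),\Z)$ with
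$$\int_\gamma\omega=\mathcal I(\Theta'\omega)\qquad\text{for all holomorphic }\omega.$$
The set of $f\in\cF$ with $\Theta_f\neq0$ is a non-empty Galois-stable subset of $\cF_2$. So it contains an $f$ with $\mathcal I(\omega_f)\neq0$. Since $a_5(f)\neq6$, we get $\gamma\neq0$.

Put $\|\gamma\|=\sup|\int_\gamma\omega|/\|\omega\|$. The Hecke operators are self-adjoint, so $\|\gamma\|\leq q^{O(q/d)}|t_0|$. On the other hand, $H_1(Y(\C),\Z)$ is generated by simple closed paths in the graph $j^{-1}([0,1728])$. This graph has $3(q+1)$ edges, and the integral of $\omega$ along an edge is $O(\|\omega\|)$ by the mean value inequality. So there is an integral class $\gamma'$ with $\|\gamma'\|\ll q$ and non-zero intersection number $\gamma\cdot\gamma'$. Riemann's bilinear relations and \eqref{eq:small} give
$$1\leq|\gamma\cdot\gamma'|\ll\|\gamma\|\,\|\gamma'\|\ll q^{O(q/d)}e^{-cq},$$
and hence $d\ll\log q$.
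\end{proof}

Lemmas \ref{lem:F1} and \ref{lem:F2} give $\#\cF_0\ll\log^2q$. For large $q$ this contradicts Lemma \ref{lem:many}, so the case $p=3$ is also impossible.

\section{\bf Proofs of Theorem \ref{thm:C} and Corollary \ref{cor:D}}\label{sec:CD}

\subsection{Proof of Theorem \ref{thm:C}}
By Sections \ref{sec:integrality} and \ref{sec:integral}, there is a $q_0\geq37$ such that $T$ is abelian for $q>q_0$. If $q$ is full, then $F\subseteq\Q(\zeta_q)$. Otherwise $q$ is Cartan, $C_q$ is non-split, and $F\subseteq K_q(\zeta_q)$. By Lemma \ref{lem:inertia}, $K_q$ is unramified at $q$, and the ramification index of $q$ in $F$ divides $\gcd(e_q,q-1)\leq2$. So $F\subseteq K_q(\sqrt{q^*})$. If equality held, then $\widehat G_p$ would not be cyclic, so $p$ would be Borel or Cartan. This is excluded by Theorem \ref{thm:known}(4) and Lemma \ref{lem:twoCartan}, and the proof is complete.

\subsection{Proof of Corollary \ref{cor:D}}
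We include in $J'$ the CM $j$-invariants, $j_0$, and $J_{15}\cup J_{21}$.

First let $T$ be abelian. If $p=2$, then $F$ is cubic, and Theorem \ref{thm:A} gives case (3). If $p$ is odd, then by Theorem \ref{thm:known} and Lemma \ref{lem:twoCartan} one prime is Borel, the other is Cartan, and $q\leq37$. By \cite{DGJ} (see also \cite[\S4]{DLM}), this leaves finitely many $j$-invariants, unless $3$ is Cartan and $q=5$. In that case $[F:\Q]>2$ would force $\sqrt5\in\Q(E[3])$, contradicting Lemma \ref{lem:ramified}.

Now let $T$ be non-abelian, so that $q\leq q_0$. We use Proposition \ref{prop:nonab}. If $q\geq13$, then $E$ gives a rational point on $X_{\rm ns}^+(q)$ or $X_{S_4}(13)$, and Faltings' theorem applies. If $q=3$, we are in case (1) by \cite{BJ,JM}. If $q=5$ is exceptional, then $G_{10}$ is the fibre product of $G_2$ and $G_5$ over $S_3$. Its modular curve is parametrized by $j_{10}$ in \cite{JM}, which is case (2).

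In the remaining cases the modular curve $X_q$ of $G_q$ is $X_{\rm ns}^+(5)$, $X_{\rm s}^+(7)$ or $X_{\rm ns}^+(11)$. These have genus $g_q=0,0,1$, and they have $c_q=2,4,5$ cusps, all of width $q$. Let $X'$ be the modular curve of the fibre product of $G_p$ and $G_q$ over $S_3$, with $G_p$ enlarged to $\GL(2,\FF_3)$ if $p=3$. Let $g'$ be its genus and $d$ its degree over $X_q$, so $d=6$ if $p\leq3$. All cusps of $X'$ have width $pq$. Therefore
$$2g'-2=d\big(2g_q-2+c_q(1-1/p)\big)+b,$$
where $b\geq0$ is the contribution of the elliptic points of $X_q$. This gives $g'\geq2$ except possibly in three cases. In each of them the fibre is $S_3$, and a local monodromy $(x_p,x_q)\in S_3\times S_3$ acts by $x\mapsto x_pxx_q^{-1}$.
\begin{itemize}
\item For $(2,7)$, the elliptic point of order $3$ contributes $2$, so $g'\geq2$.
\item For $(3,5)$, the two elliptic points of order $2$ contribute $3$ each, so $g'\geq2$.
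\item For $(2,5)$, the three elliptic points contribute $2$ each, so $g'=1$. The Jacobian of $X'$ has conductor dividing $100$ by \cite[Appendix A]{RSZ}, and all such elliptic curves have rank $0$.
\end{itemize}
Thus $X'(\Q)$ is finite in every case, which proves the corollary.

\section{\bf Concluding remarks}\label{sec:concluding}

The strongest form of Theorem \ref{thm:C} would say that $F\subseteq\Q(\zeta_q)$ for all large $q$. This would remove the uniformity hypothesis from \cite[Corollary B]{DLM}. We have not proved it, and the following case is what remains.

\begin{question}
Can $F$ be a quadratic field other than $\Q(\sqrt{q^*})$, for non-CM curves $E/\Q$ and arbitrarily large $q$?
\end{question}

The typical case is $K_q=\Q(\sqrt{\Delta_E})$. Our argument for integrality stops at Lemma \ref{lem:form}. There we could prescribe $\mu(-1)$ because the two-dimensional representation of $S_3$ is isomorphic to its twist by the sign character. For a quadratic entanglement this freedom is lost.

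\begin{question}
Does every non-abelian $(p,q)$-entanglement of a non-CM curve $E/\Q$ belong to one of the first two families of Corollary \ref{cor:D}?
\end{question}

\end{document}
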